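\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{constr}[lem]{Construction}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\kr}{Ker}
\DeclareMathOperator{\nis}{nis}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\wh}{\widehat}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\uhom}{\underline{\Hom}}
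\newcommand{\Mb}{\cc M^b_{fr}}

\begin{document}

\title{A short proof that framed bispectra recover $SH(k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha and Panin showed that the big framed motive functor computes the $\A^1$-localization of
Nisnevich local bispectra, and that framed bispectra form a local model of $SH(k)$. A short proof of
this theorem is given. It uses neither the cone theorem nor the cancellation theorem. Strict homotopy
invariance is proved on the way, by induction on the dimension of local rings. Apart from foundations,
only Voevodsky's lemma and Gabber's presentation lemma are quoted. The base field is any infinite field.
\end{abstract}

\maketitle
\thispagestyle{empty}\pagestyle{plain}

\section{Introduction}

The Morel--Voevodsky category $SH(k)$ is obtained from the Nisnevich local homotopy category of
bispectra $SH_{\nis}(k)$ by contracting the affine line. The corresponding localization functor
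$L_{\A^1}$ exists for general reasons, which say little about its values. Voevodsky~\cite{Voe2}
proposed framed correspondences as a means of computing it.

Garkusha and Panin~\cite{GP} carried this out over infinite perfect fields. They identified $L_{\A^1}$
with the big framed motive functor $\Mb$, and the local objects with the category $SH^{fr}_{\nis}(k)$
of framed bispectra. In particular, $SH^{fr}_{\nis}(k)$ is equivalent to $SH(k)$. In this paper we
give a short proof of their theorem (see Theorem~\ref{main}).

The theorem has two substantial parts. The first says that Nisnevich localization preserves the
$\A^1$-invariance of a spectrum with framed transfers (Theorem~\ref{invariance}). The second says
that a bispectrum is stably motivically equivalent to its big framed motive (Theorem~\ref{unit}).
In~\cite{GP} both are taken from the theory of framed motives~\cite{GP1}, which rests on the strict
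homotopy invariance theorem~\cite{GP2,DP}, the cone theorem~\cite{GNP} and the cancellation
theorem~\cite{AGP}. The shortest route known to us is in the notes of Bachmann and
Elmanto~\cite{BE}. They deduce the reconstruction of $SH(k)$ formally from Voevodsky's lemma and the
cone theorem, and then prove the cone theorem and strict homotopy invariance separately. None of
these theorems is assumed below.

For the first part we prove one excision theorem, for a divisor in $\A^1_S$ which is finite over $S$
(Section~\ref{secexc}). The rest is an induction (Section~\ref{secloc}). If $S$ is henselian of
dimension $d$, then removing all such divisors from a henselization of $\A^1_S$ leaves a \emph{local}
scheme of dimension $d$. So information on local rings of dimension $d$ controls cohomology with
finite supports on $\A^1_S$. By Gabber's lemma this in turn controls local rings of dimension $d+1$.
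No transfers on sheaves or on their cohomology are needed, and no purity theorem.

For the second part we extend $Fr_n$ to all pointed sheaves, in such a way that it visibly preserves
local equivalences. Four explicit homotopies then show that the $n$-fold bonding maps of $Fr_n(A)$
factor through the bispectrum $A$ (Section~\ref{seclab}). They remain quasi-finite because they pass
from a framing $\phi$ to the coordinate framing by way of $\phi^2$. This replaces the moving lemma
behind the cone theorem.

Several ingredients come from earlier work. Moving correspondences on a curve by monic functions is
the method of~\cite{Voe1,GP2}, where excision theorems of the same kind are proved.
Lemma~\ref{good} is the usual contraction argument for relative curves (compare~\cite[\S6.7]{BLR}),
and similar compactifications appear in~\cite{DKO}. Lemma~\ref{efface} is Gabber's effacement
argument~\cite{CTHK}. Druzhinin~\cite{Dru} has given a proof of strict homotopy invariance over all
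fields, so we claim no priority for dropping perfectness. He also studies finite supports over a
henselian base, but takes \'etale excision as an input and needs a further moving lemma at infinity.
Quasi-finite correspondences and their splitting over henselian schemes come from~\cite{GNP} (see
also~\cite{BE}). To our knowledge, the induction of Section~\ref{secloc}, the deformation in the proof
of Theorem~\ref{excision} and the use of $\phi^2$ in Lemma~\ref{homotopy} are new.

We finish by deducing the description of $SH^{eff}(k)$ given in~\cite{GP} (see
Section~\ref{seceff}). The reformulations in terms of spectral functors in~\cite[Sections~6--7]{GP}
are not treated here.

Throughout the paper $k$ is an infinite field and $Sm/k$ is the category of smooth separated
$k$-schemes of finite type. Sheaves are Nisnevich sheaves on $Sm/k$, and motivic spaces are pointed
simplicial sheaves. We write $\G$ for the mapping cone of $1:S^0\to\G_{m+}$, and
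$\bb P^{\wedge n}=(\bb P^1,\infty)^{\wedge n}$, $T^n=\A^n/(\A^n-0)$. Presheaves are extended by
continuity to limits of smooth affine schemes along \'etale maps.

\section{Framed bispectra and big framed motives}

A \emph{framed correspondence} of level $n$ from $U$ to $Y$ consists of a closed subset
$B\subset\A^n_U$ finite over $U$, an \'etale neighbourhood $W$ of $B$, a map $\phi:W\to\A^n$ with
zero set $B$, and a map $W\to Y$. These data are taken up to refinement of $W$. They form pointed
sets $Fr_n(U,Y)$ and a category $Fr_+(k)$~\cite[Section~2]{GP1}. Let $\sigma\in Fr_1(U,U)$ be the
correspondence with $W=\A^1_U$ whose framing is the coordinate. The sheaf $Fr(Y)$ is the colimit of
the sheaves $Fr_n(-,Y)$ under composition with $\sigma$ on the side of $Y$.

A presheaf is \emph{framed} if it is extended to $Fr_+(k)$. A framed presheaf of Abelian groups is
\emph{stable} if $\sigma^*=\id$, and \emph{radditive} if it takes finite disjoint unions to products.
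If $\cc X$ is a framed motivic space, then so is $\uhom(B,\cc X)$ for every motivic space $B$.

By a bispectrum we mean an $(S^1,\G)$-bispectrum of motivic spaces. The $S^1$-spectrum
$E(j)=E_{*,j}$ is its $j$th weight. Let $SH_{\nis}(k)$ be the homotopy category of the stable
projective local model structure on bispectra. Write $W[-a,-b]$ for the free bispectrum on a motivic
space $W$ placed at the entry $(a,b)$. Let $\cc S\subset SH_{\nis}(k)$ be the localizing subcategory
generated by the shifted cones of the projections, that is, by the compact objects
$$\Cone\bigl((U\times\A^1)_+[-a,-b]\to U_+[-a,-b]\bigr),\qquad U\in Sm/k.$$
Then $SH(k)=SH_{\nis}(k)/\cc S$. The associated localization functor $L_{\A^1}$ has kernel $\cc S$.
An object $E$ is $L_{\A^1}$-local if and only if $\Hom(\cc S,E)=0$, and the local objects form a
category equivalent to $SH(k)$ under the quotient functor~\cite{Nee}.

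We use the standard formula for stable homotopy groups (see~\cite[Section~4]{Hov},
\cite[Sections~2--3]{Jar}). Let $\cc T$ be $SH_{\nis}(k)$ or $SH(k)$, and let $\cc H$ be
correspondingly the local or the motivic homotopy category of pointed spaces. The objects $W[-a,-b]$
with $W=U_+\wedge S^c$ are compact generators of $\cc T$, and
\begin{equation}\label{colimit}
 \cc T(W[-a,-b],E)=\colim_{i,j}\cc H(W\wedge S^i\wedge\G^{\wedge j},E_{a+i,b+j}).
\end{equation}
These groups detect stable equivalences and commute with sequential colimits in $E$.

\begin{dfn}[{\cite[2.2]{GP}}]\label{dfnfr}
A bispectrum $\cc E$ is \emph{framed} if
\begin{enumerate}
\item its entries are framed motivic spaces;
\item the adjoint bonding maps in both directions are maps of framed spaces;
\item the presheaves $\pi_*\cc E(j)$ are stable, radditive and $\A^1$-invariant for all $j$;
\item the maps $\cc E(j)\to\uhom(\G,\cc E(j+1))$ are stable local equivalences.
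\end{enumerate}
The full subcategory of $SH_{\nis}(k)$ on the framed bispectra is denoted by $SH^{fr}_{\nis}(k)$.
\end{dfn}

Let $E^c\to E$ be the functorial projective cofibrant replacement. The entries of $E^c$ are
filtered colimits of simplicial smooth schemes, so $Fr$ can be applied to them. Let $C_*\cc X$ be the
diagonal of $\cc X(\Delta^\bullet\times-)$. For a bispectrum $A$ put
$(\Theta_\G A)_{i,j}=\uhom(\G,A_{i,j+1})$. The adjoint bonding maps give $\theta:A\to\Theta_\G A$,
and the $\G$-bonding maps of $\Theta_\G A$ are evaluation followed by $\theta$. Put
$\Theta^\infty_\G A=\colim_m\Theta^m_\G A$, and define $\Theta^\infty_{S^1}$ in the same way. The
\emph{big framed motive} of $E$ is
$$\Mb(E)=\Theta^\infty_\G\Theta^\infty_{S^1}C_*Fr(E^c).$$
It comes with a natural zigzag $\eta_E:E\leftarrow E^c\to\Mb(E)$.

The main result is the following. It comprises Theorems~2.1, 2.3 and~2.4 of~\cite{GP}.

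\begin{thm}\label{main}
\textup{(1)} The pair $(\Mb,\eta)$ is a localization functor on $SH_{\nis}(k)$, isomorphic to
$L_{\A^1}$. Its kernel is $\cc S$, and hence $SH_{\nis}(k)/\kr\Mb\simeq SH(k)$.

\textup{(2)} Framed bispectra are $L_{\A^1}$-local. The inclusion of $SH^{fr}_{\nis}(k)$ in the
category of local objects and the functor $SH_{\nis}(k)/\kr\Mb\to SH^{fr}_{\nis}(k)$ induced by $\Mb$
are equivalences of triangulated categories.

\textup{(3)} The functor $F:SH^{fr}_{\nis}(k)\to SH(k)$ which is the identity on objects is an
equivalence, with quasi-inverse $\Mb$.
\end{thm}

We deduce it in Section~\ref{secproof} from the next two theorems. Write $\cc X\to\wh{\cc X}$ for a
stable local fibrant replacement of a presheaf of $S^1$-spectra. A \emph{semi-local scheme} is the
semi-localization of a smooth irreducible affine variety at finitely many points.

\begin{thm}\label{invariance}
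Let $\cc X$ be a presheaf of $S^1$-spectra whose presheaves $\pi_*\cc X$ are framed, stable,
radditive and $\A^1$-invariant. Then $\wh{\cc X}$ is $\A^1$-invariant. Moreover,
$\cc X(U\times Y)\to\wh{\cc X}(U\times Y)$ is a stable equivalence for every semi-local $U$ and for
$Y=pt$, $\A^1$ or $\G_m$.
\end{thm}

\begin{thm}\label{unit}
For every bispectrum $E$, the bispectrum $\Mb(E)$ is framed and $E^c\to\Mb(E)$ is a stable motivic
equivalence.
\end{thm}

Their proofs are independent of each other. The first occupies Sections~\ref{secexc}
and~\ref{secloc}, and the second Section~\ref{seclab}.

\section{Excision on the relative affine line}\label{secexc}

Fix a stable, radditive, $\A^1$-invariant framed presheaf of Abelian groups $\cc F$. Fix also a smooth
affine scheme $S$, the line $L=\A^1_S$ with coordinate $t$, and the zero scheme $Z\subset L$ of a
monic polynomial $f$ of positive degree. For an $L$-scheme $X$ let $X^\circ$ be the preimage of $L-Z$,
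and let $\cc F[X]$ be the two-term complex $\cc F(X)\to\cc F(X^\circ)$.

A \emph{neighbourhood} is an affine \'etale map $\pi:V\to L$ which is an isomorphism over $Z$. We
identify $Z$ with its preimage and write $\pi$ also for the function $t\circ\pi$. A neighbourhood is
\emph{good} if there is a finite $S$-morphism $\psi:V\to\A^1_S$ vanishing on $Z$. For example, $L$ is
good, with $\psi=f$. Good neighbourhoods are stable under base change in $S$.

\begin{thm}\label{excision}
If $V$ is a good neighbourhood, then $\pi^*:\cc F[L]\to\cc F[V]$ is a chain homotopy equivalence. In
particular, the sequence
$$0\to\cc F(L)\to\cc F(V)\oplus\cc F(L^\circ)\to\cc F(V^\circ)\to0$$
is exact.
\end{thm}

Before proving the theorem, we show that there are enough good neighbourhoods and construct some
correspondences into them.

\begin{lem}\label{good}
Let $V$ be a neighbourhood. Every open subset of $V$ containing $Z$ contains a good neighbourhood.
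\end{lem}

\begin{proof}
The open subset contains a principal open subset containing $Z$, so we may assume that it is $V$. Let
$\overline V$ be a projective closure of $V$ over $S$, and let $I$ be the ideal sheaf of
$\overline V-V$. Being finite over $S$, the scheme $Z$ is closed in $\overline V$ and is a Cartier
divisor there. Since $Z$ is principal in $V$, there are exact sequences
$$0\to I((N-1)Z)\to I(NZ)\to\cc O_Z\to0.$$
As $Z$ is affine, the maps $H^1(\overline V,I((N-1)Z))\to H^1(\overline V,I(NZ))$ are onto. These are
finitely generated $k[S]$-modules, so the maps are bijective for large $N$. For such $N$ there is a
section $u$ of $I(NZ)$ which generates $\cc O(NZ)$ along $Z$.

The sections $1$ and $u$ generate $\cc O(NZ)$, and so define a proper map
$\psi=1/u:\overline V\to\bb P^1_S$ vanishing on $Z$. The set $\psi^{-1}(\A^1_S)=\{u\ne0\}$ is a
principal open subset of $V$ containing $Z$. It is affine and proper over $\A^1_S$, hence finite.
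\end{proof}

\begin{constr}\label{corr}
Let $V$ be a neighbourhood, and choose $e:V\to\A^m$ such that $(\pi,e):V\to L\times\A^m$ is an
immersion. Let $X\in Sm/k$ be an affine $L$-scheme, and put $V_X=V\times_SX$, $Z_X=Z\times_SX$. On
$V_X$ the functions $\pi$, $\psi$ and $f=f(\pi)$ are taken from $V$, and $t$ is taken from $X$.

An \emph{equation} is a regular function $h$ on an open subset $V'\subset V_X$ whose zero scheme $B$
is finite over $X$. The map
$$V'\times\A^m\to\A^{1+m}_X,\qquad(v,y)\mapsto(\pi(v),\,y+e(v)),$$
is \'etale and embeds $B\times0$ as a closed subscheme. Deleting the other components of the preimage
of this subscheme, we get an \'etale neighbourhood of it. The framing $(h,y)$ and the projection to
$V$ define a correspondence $\langle h\rangle\in Fr_{1+m}(X,V)$. It commutes with base change and
depends only on the germ of $h$ along $B$.

An equation is \emph{adapted} if $V'\supset Z_X$ and $h=\pi-t$ on $Z_X$. In this case $B$ misses $Z_X$
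over $X^\circ$. Hence $\langle h\rangle$ restricts to a correspondence from $X^\circ$ to $V^\circ$,
and we get a chain map $\langle h\rangle^*:\cc F[V]\to\cc F[X]$. By $\A^1$-invariance, the two ends of
an adapted equation over $X\times\A^1$ give the same chain map.
\end{constr}

\begin{lem}\label{elementary}
\textup{(1)} If the support of a correspondence $\alpha$ is a disjoint union of two closed subsets,
and $\alpha_1,\alpha_2$ are the corresponding parts of $\alpha$, then
$\alpha^*=\alpha_1^*+\alpha_2^*$ on $\cc F$.

\textup{(2)} If $\chi:V_X\to\A^1_X$ is a finite $X$-morphism and $h\in k[V_X]$, then $\chi^N+h$ is an
equation for all large $N$.
\end{lem}

\begin{proof}
(1) Let $Y$ be the target of $\alpha$. Sending the two parts to different copies of $Y$, we factor
$\alpha$ as $\nabla\circ\widetilde\alpha$, where $\nabla:Y\sqcup Y\to Y$ is the fold map. Let
$r_1,r_2\in Fr_0(Y\sqcup Y,Y)$ be the two projections. Then $r_i\circ\widetilde\alpha=\alpha_i$, and
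$\nabla^*=r_1^*+r_2^*$ by radditivity.

(2) There is a relation $h^n+a_1(\chi)h^{n-1}+\dots+a_n(\chi)=0$, where the $a_i$ are polynomials over
$k[X]$. Let $N$ exceed their degrees. Substituting $h=-\chi^N$ shows that $\chi$ is integral over
$k[X]$ on the zero scheme of $\chi^N+h$. So this scheme is finite over $X$.
\end{proof}

\begin{lem}\label{adapted}
Let $V$ be a good neighbourhood with a fixed map $e$.

\textup{(1)} Adapted equations on $V_X$ exist, and all of them induce the same chain homotopy class
$\rho_{X,V}:\cc F[V]\to\cc F[X]$.

\textup{(2)} If $s:X\to V$ is an $L$-morphism, then $\rho_{X,V}$ is the class of $s^*$.
\end{lem}

\begin{proof}
(1) The function $\psi^N+\pi-t$ is an adapted equation for large $N$. Let $h_0,h_1$ be adapted
equations, with zero schemes $B_0,B_1$. The zero scheme $D_i$ of $fh_i^2$ in the domain of $h_i$ has
support $B_i\cup Z_X$. It is therefore finite over $X$ and closed in $V_X$. Extend $h_i|_{D_i}$ to a
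function $\widetilde h_i$ on $V_X$. Choose a monic polynomial $\chi$ in $\psi$ over $k[X]$, of positive
degree, which vanishes on $D_0$ and $D_1$. By Lemma~\ref{elementary}(2),
$$p_\lambda=\chi^N+(1-\lambda)\widetilde h_0+\lambda\widetilde h_1$$
is an adapted equation over $X\times\A^1_\lambda$ for large $N$. Hence
$\langle p_0\rangle^*=\langle p_1\rangle^*$.

It remains to compare $p_i$ with $h_i$. On the domain of $h_i$ we have $p_i=h_i(1+fh_iq_i)$ for some
function $q_i$. The second factor equals $1$ on $B_i\cup Z_X$. So the zero scheme of $p_i$ is
$B_i\sqcup B_i'$, where $B_i'$ misses $Z_X$. Consider $h_i(1+\lambda fh_iq_i)$ on the open set where
the second factor is invertible. This is an adapted equation, and it joins $\langle h_i\rangle$ to
the part of $\langle p_i\rangle$ supported on $B_i$. The part supported on $B_i'$ is a correspondence
$\gamma_i$ from the whole of $X$ to $V^\circ$. By Lemma~\ref{elementary}(1),
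$\gamma_i^*:\cc F(V^\circ)\to\cc F(X)$ is a chain homotopy between $\langle p_i\rangle^*$ and
$\langle h_i\rangle^*$.

(2) The zero scheme of $\pi-t$ is $V\times_LX$. The graph of $s$ is open and closed in it, and the
other components miss $Z_X$, because $\pi$ is an isomorphism over $Z$. Deleting them, we get an
adapted equation $h$. Let
$$W=\{(\lambda,v,x,y)\in\A^1\times V_X\times\A^1\times\A^m\mid\pi(v)=t+\lambda x\}.$$
The functions $(x+\lambda t,\,y+\lambda e(v))$ define an \'etale map $W\to\A^{1+m}_{X\times\A^1}$. Take
the framing $(x,y)$ near the component $\{x=y=0,\ v=s\}$ of its zero set, together with the projection
to $V$. This is a correspondence from $X\times\A^1$ to $V$, which takes $X^\circ\times\A^1$ to
$V^\circ$. It equals $\langle h\rangle$ at $\lambda=1$ and $s\circ\sigma^{1+m}$ at $\lambda=0$. Since
$\cc F$ is stable, $\langle h\rangle^*=s^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{excision}]
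Choose $e$ so that $(\pi,e)$ is a closed embedding. After subtracting functions on $L$, we may assume
that $e|_Z=0$. Adapted equations pull back to adapted equations, so Lemma~\ref{adapted} gives
$\pi^*\rho_{L,V}=\rho_{V,V}=\id$.

To compute the other composite we deform $V$ to $L$. The ideal of $V$ in $k[L][y_1,\dots,y_m]$ reduces
to $(y_1,\dots,y_m)$ modulo $f$. Hence it contains elements $y_i+fq_i$. Let
$\cc W\subset L\times\A^1_\lambda\times\A^m$ be given by
$$y+\lambda fq=0,\qquad\det(1+\lambda f\,\partial q/\partial y)\ne0.$$
This is a neighbourhood of $Z\times\A^1$ in $L\times\A^1$, with fibre $\cc W_0=L\times0$. The subscheme
$\cc W_1\cap V$ is open in $V$. It is closed in $\cc W_1$, and also open there, both being \'etale
over $L$. So $\cc W_1-V$ is closed in $\cc W$, and it misses $Z\times\A^1$. By Lemma~\ref{good}, applied
over $S\times\A^1$, its complement contains a good neighbourhood $\cc V$. The fibre $\cc V_0$ is open
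in $L$, and the fibre $\cc V_1$ is open in $V$.

Take $e=y$ on $\cc V$, and choose an adapted equation $h$ for $\cc V$ and $X=L\times\A^1$. Its fibre
$h_0$ is an adapted equation on $L_L$, where $L$ carries the map $e=0$. Its fibre $h_1$ is an adapted
equation on $V_L$. The composite of $\langle h\rangle$ with the projection $\cc V\to L$ is a
homotopy from $\langle h_0\rangle$ to $\pi\circ\langle h_1\rangle$, and it takes $L^\circ\times\A^1$ to
$L^\circ$. Therefore $\rho_{L,V}\pi^*=\rho_{L,L}=\id$.
\end{proof}

\section{Local replacements of framed spectra}\label{secloc}

In this section we prove Theorem~\ref{invariance}. Recall that a presheaf of spectra $\cc Y$ is
\emph{Nisnevich local}, that is, sectionwise equivalent to $\wh{\cc Y}$, if and only if it vanishes on
$\emptyset$ and takes elementary Nisnevich squares to homotopy cartesian squares. The groups
$\pi_*\wh{\cc Y}(S)$ are computed by the descent spectral sequence, which passes to the limits
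considered here. In particular, $\wh{\cc Y}(S)=0$ if $\cc Y$ vanishes on the henselizations of all
\'etale $S$-schemes at all points.

Let $\cc X$ be as in Theorem~\ref{invariance}, and let $\cc C$ be the homotopy fibre of
$\cc X\to\wh{\cc X}$. Write $\cc C_Z(X)$ for the homotopy fibre of $\cc C(X)\to\cc C(X-Z)$. Preimages
of $Z$ are denoted by the same letter. The presheaf $\cc C$ takes finite disjoint unions to products,
and it has three further properties.

\begin{itemize}
\item[(C1)] $\cc C$ vanishes on henselizations of smooth schemes at points, and in particular on
function fields.
\item[(C2)] $\cc C_Z(\A^1_S)\to\cc C_Z(V)$ is an equivalence for every good neighbourhood $V$ of $Z$.
Indeed, this holds for $\wh{\cc X}$, and it holds for $\cc X$ by Theorem~\ref{excision} applied to each
$\pi_i\cc X$.
\item[(C3)] The cofibre $\cc N$ of $\cc C\to\cc C(\A^1\times-)$ is Nisnevich local. Indeed, as $\cc X$
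is $\A^1$-invariant, $\cc N[1]$ is the cofibre of $\wh{\cc X}\to\wh{\cc X}(\A^1\times-)$.
\end{itemize}

Let $(P_d)$ be the statement that $\cc C$ vanishes on all local rings of dimension at most $d$ of
smooth varieties. By (C1), $(P_0)$ is true.

Let $R$ be the henselization of a smooth variety at a point. For a closed point $x$ of the closed fibre
of $\A^1_R$, let $U_x$ be the henselization of $\A^1_R$ at $x$. The zero scheme $Z\subset\A^1_R$ of a
monic polynomial is a disjoint union of henselian local schemes. So the limit of its neighbourhoods is
$\bigsqcup_{x\in Z}U_x$. Each neighbourhood descends to a smooth base, where Lemma~\ref{good} applies.
Passing to the limit in (C2), we get
\begin{equation}\label{sum}
 \pi_*\cc C_Z(\A^1_R)=\bigoplus_x\pi_*\cc C_Z(U_x).
\end{equation}

\begin{lem}\label{key}
Assume $(P_d)$. Let $S$ be a localization of a smooth affine scheme with $\dim S\leq d$. Let
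$Z\subset\A^1_S$ be the zero scheme of a monic polynomial $f$ such that $f(c)$ is a unit for some
$c\in k$. Then $\pi_*\cc C_Z(\A^1_S)\to\pi_*\cc C(\A^1_S)$ is zero.
\end{lem}

\begin{proof}
Define a presheaf $\cc K$ by $\cc K(X)=\colim_D\cc C_D(\A^1_X)$, where $D$ runs over the closed subsets
of $\A^1_X$ which are finite over $X$. We claim that $\cc K(R)=0$ for every $R$ as above with
$\dim R\leq d$.

Zero sets of monic polynomials are cofinal among the sets $D\subset\A^1_R$. By~\eqref{sum}, $\cc K(R)$ is
therefore the sum of the fibres of the maps $\cc C(U_x)\to\cc C(U_x')$, where $U'_x$ is obtained from
$U_x$ by inverting all monic polynomials. Let $\mathfrak p$ be the generic point of the closed fibre of
$U_x\to R$. No monic polynomial vanishes at $\mathfrak p$. Conversely, let $g$ be a function on $U_x$
which does not vanish at $\mathfrak p$. Its zero scheme is quasi-finite over $R$ at $x$, hence finite,
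as $R$ is henselian. So $g$ divides a monic polynomial in $t$. Thus $U'_x$ is the local scheme of $U_x$
at $\mathfrak p$. It has the same dimension as $R$, and is a limit of local schemes of smooth varieties
of that dimension. Hence $\cc C(U'_x)=0$ by $(P_d)$. Also $\cc C(U_x)=0$ by (C1), and the claim
follows.

The claim gives $\wh{\cc K}(S)=0$. By (C3), the composite $\cc K\to\cc C(\A^1\times-)\to\cc N$ factors
up to homotopy through $\wh{\cc K}$. So if $a\in\pi_*\cc C(\A^1_S)$ comes from $\cc C_Z(\A^1_S)$, then it
maps to zero in $\pi_*\cc N(S)$. That is, $a$ is the pullback of some $b\in\pi_*\cc C(S)$. The section
$t=c$ misses $Z$, and restricting $a$ to it gives $b=0$.
\end{proof}

We need Gabber's presentation lemma in the following form~\cite[Theorem~3.1.1]{CTHK}. \emph{Let $X$ be
a smooth irreducible affine variety of dimension $n$ over an infinite field. Let $Z\subset X$ be a
reduced divisor, and let $x_1,\dots,x_r\in Z$. After $X$ is replaced by an affine open neighbourhood of
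the $x_j$, there are an affine open $S\subset\A^{n-1}$ and an \'etale map $\pi:X\to\A^1_S$ with the
following properties: $\pi$ embeds $Z$ as a closed subscheme finite over $S$, and
$\pi^{-1}(\pi(Z))=Z$.} Since $\A^1_S$ is factorial, $\pi(Z)$ is then the zero scheme of a monic
polynomial, and $X$ is a neighbourhood of it.

\begin{lem}\label{efface}
Assume $(P_d)$. Let $U$ be a semi-local scheme with generic point $\xi$, and let $Y$ be a smooth affine
scheme with $\dim U+\dim Y\leq d+1$. Then $\pi_*\cc C(U\times Y)\to\pi_*\cc C(\xi\times Y)$ is
injective.
\end{lem}

\begin{proof}
We may assume that $U$ is the semi-localization of $X$ at non-generic points $x_1,\dots,x_r$. Let $a$ be
in the kernel. After shrinking $X$, the class $a$ is defined on $X\times Y$ and vanishes on
$(X-Z)\times Y$, for some divisor $Z$ through the $x_j$. Apply Gabber's lemma, and let $f$ be the
monic polynomial defining $\pi(Z)$. By Lemma~\ref{good} we may assume that $X$ is a good neighbourhood.
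The class $a$ lifts to $\cc C_Z(X\times Y)$. By (C2) over $S\times Y$, we get $a=\pi^*a'$ for a class
$a'\in\pi_*\cc C(\A^1_{S\times Y})$ which comes from $\cc C_Z(\A^1_{S\times Y})$.

Let $S'$ be the semi-localization of $S$ at the images of the $x_j$. Each $\pi(x_j)$ is closed in its
fibre over $S$, so $\dim S'=\dim U-1$ and $\dim(S'\times Y)\leq d$. Since $k$ is infinite, $f(c)$ is a
unit on $S'$ for some $c\in k$. By Lemma~\ref{key}, $a'$ vanishes on $\A^1_{S'\times Y}$. The map
$U\to\A^1_S$ factors through $\A^1_{S'}$, so $a$ vanishes on $U\times Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invariance}]
By (C1) and Lemma~\ref{efface} with $Y=pt$, $(P_d)$ implies $(P_{d+1})$. So $(P_d)$ holds for all $d$,
and Lemma~\ref{efface} applies to all $U$ and $Y$.

Take $R=\xi$ in~\eqref{sum}. Then $U_x$ is a henselian trait and $U_x-x$ is a limit of generic points,
so the right hand side vanishes by (C1). Hence $\cc C$ has the same value on all dense open subsets of
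$\A^1_\xi$. This value is the value at the generic point, which is zero. Thus $\cc C(\xi\times Y)=0$ for
$Y=pt,\A^1,\G_m$. By Lemma~\ref{efface}, $\cc C(U\times Y)=0$ for these $Y$ and every semi-local $U$.

In particular, $\cc N$ has zero stalks. By (C3) it is zero, which means that $\wh{\cc X}$ is
$\A^1$-invariant.
\end{proof}

\section{Framed correspondences with labels in a sheaf}\label{seclab}

In this section we prove Theorem~\ref{unit}. Let $\cc Y$ be a pointed sheaf. A section
$\ell\in\cc Y(W)$ and a map $\phi:W\to\A^n$ give a section $\ell\wedge\phi$ of $\cc Y\wedge T^n$ over
$W$. We call a section \emph{trivial} if it is the base point.

\begin{dfn}\label{label}
A section of $\cc Y\wedge T^n$ over $\A^n_U$ is \emph{admissible} if
\begin{enumerate}
\item it is trivial outside a closed subset which is finite over $U$;
\item Nisnevich locally on $\A^n_U$ it has the form $\ell\wedge\phi$, where $\phi^{-1}(0)$ is
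quasi-finite over $U$.
\end{enumerate}
Admissible sections form a presheaf in $U$. The associated sheaf is denoted by $Fr_n(\cc Y)$. We apply
$Fr_n$ to motivic spaces degreewise.
\end{dfn}

Voevodsky's lemma~\cite[Section~3]{GP1} describes the sections of $Y_+\wedge T^n$ over a smooth scheme,
for $Y\in Sm/k$. They are given by a closed subset, an \'etale neighbourhood $W$ of it, and a map
$(g,\phi):W\to Y\times\A^n$ such that $\phi$ cuts out this subset, up to refinement of $W$. Hence
$Fr_n(Y_+)$ is the usual sheaf $Fr_n(-,Y)$.

Let $x=(x_1,\dots,x_n)$ be the coordinates on $\A^n_U$. There are natural maps
\begin{align*}
 \zeta&:\cc Y\to Fr_n(\cc Y),&\ell&\mapsto\ell\wedge x,\\
 \mu_B&:Fr_n(\cc Y)\wedge B\to Fr_n(\cc Y\wedge B),&(\ell\wedge\phi)\wedge b&\mapsto\ell\wedge b\wedge\phi.
\end{align*}
The maps $\mu_B$ are associative and satisfy $\mu_B\circ(\zeta\wedge1)=\zeta$. They provide the bonding
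maps of $Fr_n(A)$ for a bispectrum $A$. Taking $B=\A^1_+$, we see that $Fr_n$ preserves
$\A^1$-homotopies. The suspension $Fr_n\to Fr_{n+1}$ is $s\mapsto s\wedge x_{n+1}$, and it commutes
with $\zeta$ and $\mu$. An admissible section extends trivially to $(\bb P^1)^n_U$, and this defines
$$ev:Fr_n(\cc Y)\wedge\bb P^{\wedge n}\to\cc Y\wedge T^n.$$
The composite $ev\circ(\zeta\wedge1)$ is $1\wedge\kappa$, where $\kappa:\bb P^{\wedge n}\to T^n$ is the
canonical motivic equivalence.

\begin{lem}\label{stalk}
The functor $Fr_n$ preserves filtered colimits and local weak equivalences.
\end{lem}

\begin{proof}
Let $U$ be the henselization of a smooth scheme at a point. For a closed point $z$ of the closed fibre
of $\A^n_U$, let $U_z$ be the henselization of $\A^n_U$ at $z$. Let $\Phi_z$ be the set of maps
$\phi:U_z\to\A^n$ which vanish at $z$ and whose zero scheme is finite over $U$. We claim that taking
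germs gives a bijection
$$Fr_n(\cc Y)(U)\cong\sideset{}{'}\prod_z\cc Y(U_z)\wedge(\Phi_z)_+ .$$
Here $\prod'$ is the set of families with finitely many nontrivial terms.

A closed subset of $\A^n_U$ which is finite over $U$ is a disjoint union of henselian local schemes. By
Nisnevich excision, a section which is trivial outside it is the same as a family of germs which are
trivial outside it. A nontrivial germ at $z$ is uniquely of the form $\ell\wedge\phi$ with $\phi(z)=0$.
As $U$ is henselian, condition~(2) of Definition~\ref{label} says that $\phi\in\Phi_z$. Conversely, for
$\phi\in\Phi_z$ the zero scheme of $\phi$ embeds as a closed subscheme of $\A^n_U$, by Nakayama's lemma.
So $\ell\wedge\phi$ extends trivially to an admissible section. This proves the claim.

Each $\cc Y(U_z)$ is a stalk of $\cc Y$. Smash products and weak products of pointed simplicial sets
preserve filtered colimits and weak equivalences, and the lemma follows.
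\end{proof}

In particular, $\colim_nFr_n(E^c)$ is the bispectrum $Fr(E^c)$ used to define $\Mb(E)$.

\begin{lem}\label{homotopy}
The two maps
$$\mu_{T^n}\circ(1\wedge\kappa),\ \ \zeta\circ ev\ :\
 Fr_n(\cc Y)\wedge\bb P^{\wedge n}\longrightarrow Fr_n(\cc Y\wedge T^n)$$
are joined by a chain of four $\A^1$-homotopies, natural in $\cc Y$.
\end{lem}

\begin{proof}
Let $s$ be an admissible section over $\A^n_U$, trivial outside $Z$, and write it locally as
$\ell\wedge\phi$. Let $v$ be the coordinates on $\A^n\subset(\bb P^1)^n$. The two maps send $s$ to the
sections $\ell(x)\wedge v\wedge\phi(x)$ and $s(v)\wedge x$ of $\cc Y\wedge T^n\wedge T^n$. In both, the last
factor is the framing.

To give a homotopy, it suffices to assign to $s$, naturally, a section $H$ over
$U\times\A^1_\lambda\times\A^n_v\times\A^n_x$ with two properties.
\begin{itemize}
\item[(a)] $H$ is trivial outside a closed subset which is finite over $U\times\A^1_\lambda$.
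\item[(b)] Locally, $H$ has a framing whose zero scheme is quasi-finite over
$U\times\A^1_\lambda\times\A^n_v$.
\end{itemize}
Indeed, $H$ is then admissible in the variable $x$. By (a), the resulting section of
$Fr_n(\cc Y\wedge T^n)$ extends trivially from $\A^n_v$ to $(\bb P^1)^n$.

Put $\phi^2=(\phi_1^2,\dots,\phi_n^2)$ and
\begin{align*}
 H_1&=\ell\wedge\bigl(v+\lambda(\phi-\lambda v)\bigr)\wedge(\phi-\lambda v),\\
 H_2&=\ell\wedge\phi\wedge\bigl((1-\lambda)\phi+\lambda\phi^2-v\bigr),\\
 H_3&=\ell\wedge\phi\wedge\bigl((1-\lambda)\phi^2+\lambda x-v\bigr),\\
 H_4&=s\bigl(v+\lambda(x-\lambda v)\bigr)\wedge(x-\lambda v).
\end{align*}
In $H_1,H_2,H_3$ the last two factors can vanish simultaneously only where $\phi=0$. So these formulas
are induced by maps of sheaves $(\A^1_\lambda\times\A^n_v\times\A^n_x)_+\wedge T^n\to T^n\wedge T^n$, and
they do not depend on the local expression of $s$. The homotopies $H_1,H_2,H_3$, followed by $H_4$ in
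reverse, join in turn the sections
$$\ell\wedge v\wedge\phi,\quad s\wedge(\phi-v),\quad s\wedge(\phi^2-v),\quad s\wedge(x-v),\quad
 s(v)\wedge x.$$

Property (a) holds with the closed subset $\{x\in Z,\ v=0\}$ for $H_1$ and $H_2$, with
$\{x\in Z,\ v=\lambda x\}$ for $H_3$, and with $\{v\in Z,\ x=\lambda v\}$ for $H_4$.

Property (b) is clear for $H_4$. For the others it suffices to consider a point where the last two
factors vanish, since $H_i$ is trivial near any other point. As quasi-finiteness is an open condition,
we need only show that this point is isolated in its fibre. For $H_1$ and $H_2$ we have $v=0$ at the
point. The fibre is then given by $\phi=0$ for $H_1$, and by $\phi_i(1-\lambda+\lambda\phi_i)=0$ for $H_2$.
Near the point, both agree as sets with a fibre of $\phi^{-1}(0)\to U$, which is finite. For $H_3$ with
$\lambda=0$, the fibre is given by $\phi^2=0$, and the same applies. For $H_3$ with $\lambda\ne0$, the
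Jacobian matrix of the framing with respect to $x$ equals $\lambda\cdot\id$ at the point, because $\phi$
vanishes there. So the point is isolated in this case too.
\end{proof}

\begin{cor}\label{retract}
Let $\cc Y$ be a motivic space and let $B=S^n\wedge\G^{\wedge n}$. In the pointed motivic homotopy
category there is a map $\epsilon:Fr_n(\cc Y)\wedge B\to\cc Y\wedge B$ such that
$\epsilon\circ(\zeta\wedge1)=\id$ and $\zeta\circ\epsilon=\mu_B$.
\end{cor}

\begin{proof}
For $T^n$ in place of $B$, take $\epsilon=ev\circ(1\wedge\kappa)^{-1}$ and use Lemma~\ref{homotopy}. To pass
to $B$, consider the maps
$$T^1\longleftarrow\Cone(\G_{m+}\to\A^1_+)\longrightarrow\Cone(\G_{m+}\to S^0).$$
The first is a local equivalence. The second is an $\A^1$-homotopy equivalence in each simplicial degree.
The last space is locally equivalent to $S^1\wedge\G$, because $S^0\to\G_{m+}\to S^0$ is the identity.
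Maps of both kinds are motivic equivalences~\cite[Section~2]{MV}. Both kinds are preserved by smash
products and by $Fr_n$ (Lemma~\ref{stalk}). So the diagrams
$$\cc Y\wedge B\xrightarrow{\zeta\wedge1}Fr_n(\cc Y)\wedge B\xrightarrow{\mu_B}Fr_n(\cc Y\wedge B)$$
for $B=T^n$ and for $B=S^n\wedge\G^{\wedge n}$ are isomorphic in the motivic homotopy category. Their
composites are the maps $\zeta$, so $\epsilon$ can be transported from one to the other.
\end{proof}

\begin{lem}\label{interleave}
Let $u:A\to A'$ be a map of bispectra and let $p,q\geq0$. Suppose that for all $i,j$ there is a map
$\epsilon:A'_{i,j}\wedge S^p\wedge\G^{\wedge q}\to A_{i+p,j+q}$ in the motivic homotopy category such that
$\epsilon\circ(u\wedge1)$ and $u\circ\epsilon$ are the iterated bonding maps of $A$ and $A'$. Then $u$ is a
stable motivic equivalence.
\end{lem}

\begin{proof}
Consider the colimits~\eqref{colimit} for $A$ and $A'$. Every class for $A'$ lies in the image of $u$
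after $(p,q)$ further steps. Every class for $A$ which is killed by $u$ vanishes after $(p,q)$ further
steps. So $u$ induces a bijection of the colimits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unit}]
By Corollary~\ref{retract} and Lemma~\ref{interleave}, each map $\zeta:E^c\to Fr_n(E^c)$ is a stable
motivic equivalence. Hence so is their colimit $E^c\to Fr(E^c)$. The map $Fr(E^c)\to C_*Fr(E^c)$ is a
motivic equivalence at each entry~\cite[Section~2.3]{MV}. For any bispectrum $A$,
Lemma~\ref{interleave} applies to $A\to\Theta_{S^1}A$ and $A\to\Theta_\G A$, with $\epsilon$ the evaluation
map. Passing to colimits, we conclude that $E^c\to\Mb(E)$ is a stable motivic equivalence.

We now check Definition~\ref{dfnfr}. Correspondences act on $Fr(\cc Y)$ by precomposition. This action
commutes with the maps $\mu_B$ and is inherited by $C_*$, by $\uhom(B,-)$ and by filtered colimits. This
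gives (1) and (2). The maps in (4) are isomorphisms, because $\uhom(\G,-)$ commutes with filtered
colimits. The presheaves in (3) are radditive, because the entries are sheaves.

For the rest of (3), note that each entry is a filtered colimit of spaces $\uhom(B,C_*Fr(\cc Y))$ with
$B=S^a\wedge\G^{\wedge b}$. The functor $\uhom(B,C_*-)$ commutes with filtered colimits and takes
$\A^1$-homotopies to simplicial homotopies. Hence the restrictions along the two sections
$0,1:U\to U\times\A^1$ agree on homotopy groups, for every $U$. This implies $\A^1$-invariance.

Finally, $\sigma^*:Fr_n(\cc Y)\to Fr_{n+1}(\cc Y)$ differs from the suspension by a cyclic permutation of
the $n+1$ coordinates and of the $n+1$ framing functions. For even $n$ this permutation lies in
$SL_{n+1}(k)$, so it is joined to the identity by a path $\A^1\to SL_{n+1}$. Since
$SL_{n+1}\times SL_{n+1}$ acts on $Fr_{n+1}(\cc Y)$, the two maps are $\A^1$-homotopic. The even levels
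are cofinal, so $\sigma^*$ is the identity on homotopy groups.
\end{proof}

\begin{rem}\label{kan}
No fibrancy was assumed in this proof. If sectionwise Kan entries are wanted, one may apply Kan's functor
$Ex^\infty$ after $C_*$. The proof is unchanged, since $Ex^\infty$ preserves finite limits, filtered
colimits and simplicial homotopies.
\end{rem}

\section{Recovering $SH(k)$}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cc E$ be a framed bispectrum. Take the colimit over $i$ first in~\eqref{colimit}. This gives
$$SH_{\nis}(k)\bigl((U_+\wedge S^c)[-a,-b],\cc E\bigr)
 =\colim_j\pi_{c-a}\,\uhom\bigl(\G^{\wedge j},\wh{\cc E(b+j)}\bigr)(U).$$
By Theorem~\ref{invariance}, the right hand side is $\A^1$-invariant in $U$. Hence
$\Hom(\cc S,\cc E)=0$, that is, $\cc E$ is $L_{\A^1}$-local.

By Theorem~\ref{unit}, $\eta_E$ is therefore a morphism of $SH_{\nis}(k)$ with local target and with cone
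in $\cc S$. It follows that $\Mb$ takes stable motivic equivalences to stable motivic equivalences
between local objects, and these are isomorphisms in $SH_{\nis}(k)$. So $\Mb$ is a well defined functor
on both $SH_{\nis}(k)$ and $SH(k)$, with values in $SH^{fr}_{\nis}(k)$.

It also follows that $\eta_E$ is the universal morphism from $E$ to a local object. The same is true of
$E\to L_{\A^1}E$. So there is a unique natural isomorphism $\Mb\cong L_{\A^1}$ under the identity
functor. This proves (1).

If $E$ is local, then $\eta_E$ is an isomorphism. So the full subcategory $SH^{fr}_{\nis}(k)$ is
equivalent to the category of local objects, from which it inherits its triangulation. The quotient
functor and $L_{\A^1}\cong\Mb$ are quasi-inverse triangulated equivalences between the latter category
and $SH(k)=SH_{\nis}(k)/\cc S$. This proves (2) and (3).
\end{proof}

\section{Effective framed bispectra}\label{seceff}

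Condition (4) of Definition~\ref{dfnfr} was not needed to show that framed bispectra are local. Its role
is to make the individual weights meaningful. For this purpose $\uhom(\G,\cc X)(U)$ must be the homotopy
fibre of $\cc X(U\times\G_m)\to\cc X(U)$. So in this section the entries of framed bispectra are taken
to be sectionwise Kan, as in Remark~\ref{kan}.

\begin{cor}\label{weights}
If $\cc E$ is a framed bispectrum, then its weightwise local fibrant replacement $\wh{\cc E}$ is
motivically fibrant. A map of framed bispectra is a stable motivic equivalence if and only if it is a
stable local equivalence in each weight.
\end{cor}

\begin{proof}
By Theorem~\ref{invariance}, each $\wh{\cc E}(j)$ is $\A^1$-invariant, and
$\uhom(\G,\cc E(j+1))\to\uhom(\G,\wh{\cc E}(j+1))$ is a stable local equivalence. By condition (4),
$\wh{\cc E}(j)\to\uhom(\G,\wh{\cc E}(j+1))$ is then a stable local equivalence between Nisnevich local
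spectra. Hence it is a sectionwise equivalence. This proves the first assertion. The second follows,
since stable equivalences between fibrant bispectra are level equivalences.
\end{proof}

Let $\wh\Delta^\ell_K$ be the semi-localization of the algebraic simplex $\Delta^\ell_K$ at its vertices.
Following~\cite[3.5]{GP}, we call a framed bispectrum $\cc E$ \emph{effective} if the realization of
$\cc E(j)(\wh\Delta^\bullet_K)$ is zero for all $j>0$ and all finitely generated fields $K/k$. These
bispectra form a full subcategory $SH^{fr,eff}_{\nis}(k)$.

\begin{cor}
If $k$ is also perfect, then $F$ and $\Mb$ restrict to quasi-inverse equivalences between
$SH^{fr,eff}_{\nis}(k)$ and $SH^{eff}(k)$.
\end{cor}

\begin{proof}
As in~\cite{GP}, we use the criterion of Bachmann and Fasel~\cite[4.4]{BF}. It says that $E\in SH(k)$ is
effective if and only if the realization of
$(\Omega^\infty_\G(E\wedge\G^{\wedge j}))(\wh\Delta^\bullet_K)$ is zero for all $j>0$ and all finitely
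generated fields $K/k$. For a framed bispectrum $\cc E$, Corollary~\ref{weights} gives
$\Omega^\infty_\G(\cc E\wedge\G^{\wedge j})\simeq\wh{\cc E}(j)$. The schemes $\wh\Delta^\ell_K$ are
semi-local, so $\wh{\cc E}(j)$ and $\cc E(j)$ agree on them by Theorem~\ref{invariance}. Thus the two
notions of effectivity coincide for framed bispectra, and Theorem~\ref{main}(3) completes the proof.
\end{proof}

\end{document}
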